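\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Rd}{{\R^d}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\CC}{\mathbf{C}_{d,\alpha}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}^1}
\newcommand{\dH}{\operatorname{dist}_{\mathbf H}}
\newcommand{\proof}{\noindent\textsc{Proof: }}
\newcommand{\proofof}[1]{\medskip\noindent\textsc{Proof of #1: }}
\newcommand{\qed}{\hfill$\square$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\sloppy

\title{The best constant in the uniform boundary Harnack inequality for the fractional Laplacian}
\author{Claude}
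\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to an absolute factor, the best constant in the boundary Harnack inequality for $\Delta^{\alpha/2}$ on arbitrary open subsets of $\Rd$, for all $d$, all $\alpha$ and all ratios of the radii. For the ratio $1/2$ it is of order $9^d d^{2\alpha}(2-\alpha)^{-2}$. We also find its exact asymptotics as $d\to\infty$. The tools are a M\"obius invariant four-point inequality and a sharp gradient estimate for extensions of subharmonic functions.
\end{abstract}

\section{Main results and introduction}\label{sec:intro}

Throughout, $d\ge1$ is an integer and $\alpha\in(0,2)$. We consider the operator
$$
\Delta^{\alpha/2}u(x)=\mathrm{p.v.}\int_\Rd (u(y)-u(x))\,\nu(x,y)\,dy,\qquad \nu(x,y)=\cA_{d,-\alpha}|x-y|^{-d-\alpha},
$$
where $\cA_{d,s}=\Gamma((d-s)/2)/(2^{s}\pi^{d/2}|\Gamma(s/2)|)$. An open set $D\subset\Rd$ has the Green function $G_D$ and the Poisson kernel $P_D(x,y)=\int_D G_D(x,z)\nu(z,y)dz$. We write $B_r=B(0,r)$.

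The main theorem of Bogdan, Kulczycki and Kwa\'snicki \cite[Theorem~1]{BKK} is the uniform boundary Harnack principle (UBHP). It asserts that for $\rho=1/2$ the inequality
\begin{equation}\label{eq:ubhp}
P_D(x_1,y_1)P_D(x_2,y_2)\le C\,P_D(x_1,y_2)P_D(x_2,y_1),\qquad x_i\in D\cap B_\rho,\ \ y_j\in D^c\cap B_1^c,
\end{equation}
holds for all open $D$, with an unspecified $C$ depending on $d$ and $\alpha$. By \cite[Theorem~4]{BKK} there is such a constant for each $\rho\in(0,1)$. Let $\CC(\rho)$ be the smallest one. Integrating in $y_1$ and $y_2$, we see that $\CC(\rho)$ is also the best bound for $f(x_1)g(x_2)/(f(x_2)g(x_1))$, where $f,g$ are finite positive Poisson integrals of measures on $B_1^c$.

We write $A\asymp B$ if $A/B$ lies between two positive \emph{absolute} constants, and we put
$$
\Phi_\alpha(\xi)=(1+\xi)^\alpha\left(1+\frac1{(2-\alpha)\log(2+1/\xi)}\right),\qquad \xi>0 .
$$

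\begin{theorem}\label{th:order}
For all $d\ge1$, $0<\alpha<2$ and $0<\rho<1$,
$$
\CC(\rho)\asymp\left(\frac{1+\rho}{1-\rho}\right)^{2d}\Phi_\alpha\!\left(\frac{4d\rho}{1-\rho^2}\right)^2 .
$$
In particular $\CC(1/2)\asymp 9^d\,d^{2\alpha}\,(2-\alpha)^{-2}$.
\end{theorem}

In high dimensions the absolute factor can be identified.

\begin{theorem}\label{th:asymp}
For fixed $\alpha$ and $\rho$, as $d\to\infty$,
$$
\CC(\rho)=(1+o(1))\,\frac{\Gamma(1-\alpha/2)^2}{\Gamma(1+\alpha/2)^2}\left(\frac{2d\rho}{1-\rho^2}\right)^{2\alpha}\left(\frac{1+\rho}{1-\rho}\right)^{2d}.
$$
\end{theorem}

Theorem~\ref{th:order} follows from an inequality in which the points need not be separated by an annulus. For distinct $x_1,x_2,y_1,y_2\in\Rd$ let
\begin{equation}\label{eq:abl}
a=|x_1-y_1||x_2-y_2|,\quad b=|x_1-y_2||x_2-y_1|,\quad \ell=|x_1-x_2||y_1-y_2|,\quad \xi=\frac{d\,\ell}{\sqrt{ab}} .
\end{equation}
The proportion $a:b:\ell$ is invariant under M\"obius maps. If $D$ contains the four points and is Greenian (that is, $G_D$ is finite off the diagonal), let
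$$
\cR_D=\frac{G_D(x_1,y_1)G_D(x_2,y_2)}{G_D(x_1,y_2)G_D(x_2,y_1)} .
$$

\begin{theorem}\label{th:four}
There are absolute constants $c,C>0$ with the following properties.

{\rm(i)} For every Greenian $D$ and all distinct $x_1,x_2,y_1,y_2\in D$,
\begin{equation}\label{eq:four}
\cR_D\le C\max(1,b/a)^d\,\Phi_\alpha(\xi)^2 .
\end{equation}
For every open $D$ and distinct $x_1,x_2\in D$, $y_1,y_2\in D^c$, the inequality in \eqref{eq:ubhp} holds with the right-hand side of \eqref{eq:four} as the constant.

{\rm(ii)} Every quadruple with $a\le b$ has a M\"obius image for which $\cR_D\ge c\,(b/a)^d\,\Phi_\alpha(\xi)^2$ with some Greenian $D$.
\end{theorem}

Exchanging $y_1$ and $y_2$ inverts $\cR_D$ and exchanges $a$ and $b$. So Theorem~\ref{th:four} gives the largest possible order of $\max(\cR_D,1/\cR_D)$ in every M\"obius class of quadruples.

Our control of the dimension comes from a gradient estimate. Let $\cL=L^1((1+|z|)^{-d-\alpha}dz)$. The extension \cite{MO,CS} of $f\in\cL$ to $\mathbf H=\Rd\times(0,\infty)$ is
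$$
\wh f(z,h)=\frac{\Gamma((d+\alpha)/2)}{\pi^{d/2}\Gamma(\alpha/2)}\int_\Rd\frac{h^\alpha f(v)\,dv}{(|z-v|^2+h^2)^{(d+\alpha)/2}} .
$$
We call a nonnegative $f\in\cL$ a \emph{subsolution} in an open set $O$ if $f$ is continuous in $O$, and is $C^2$ with $\Delta^{\alpha/2}f\ge0$ in $O\cap\{f>0\}$. Let $\cS$ be the class of nonzero subsolutions in $\Rd$.

\begin{theorem}\label{th:grad}
If $f\in\cS$, then $\log(h^{-\alpha/2}\wh f\,)$ is $(\alpha/2)$-Lipschitz in the hyperbolic metric of $\mathbf H$. Equivalently, $h\,|\nabla\wh f|^2\le\alpha\,\wh f\,\partial_h\wh f$.
\end{theorem}

The Lipschitz constant is attained already for $f=1$.

The boundary Harnack principle for $\Delta^{\alpha/2}$ goes back to Bogdan \cite{B} and Song and Wu \cite{SW}. After \cite{BKK}, versions for arbitrary open sets were proved for rotationally symmetric L\'evy processes \cite{KSV}, for Markov processes with jumps \cite{BKuK}, for operators in non-divergence form \cite{RS}, and, in uniform form, on metric measure spaces \cite{CC}. Boundary limits of ratios were treated in \cite{JK}. Hansen \cite{H} related UBHP to the generalized triangle property of Green functions, a relative of \eqref{eq:four}. These works enlarge the class of operators and do not aim at optimal constants. To our knowledge, even the order of $\CC(1/2)$ in $d$ has not been determined before.

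Several ingredients below are borrowed. Averaging Poisson kernels of balls over the radius is a device of \cite{B,BKK}. Comparison with barriers in arbitrary open sets was used in \cite{BKuK,RS}. The extension was applied to boundary Harnack inequalities in \cite{CS}, and Theorem~\ref{th:grad} is in the spirit of the Li--Yau inequality \cite{LY}. For the Kelvin transform we follow \cite{BZ}.

Section~\ref{sec:prelim} collects known facts. Theorem~\ref{th:grad} is proved in Section~\ref{sec:grad}, and Theorem~\ref{th:four}(i) in Section~\ref{sec:four}. In Section~\ref{sec:opt} we prove Theorem~\ref{th:four}(ii) and deduce Theorem~\ref{th:order}. Section~\ref{sec:high} contains the proof of Theorem~\ref{th:asymp}, and Section~\ref{sec:misc} says what is left open.

\section{Preliminaries}\label{sec:prelim}

Until the end of Section~\ref{sec:opt}, $c$ and $C$ denote positive absolute constants. We abbreviate $L=\Delta^{\alpha/2}$ and
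$$
\beta=\frac\alpha2,\qquad \eps=2-\alpha,\qquad p=\frac{d+\alpha}2,\qquad m=\frac{d-\alpha}2,\qquad \gamma=\frac{2^\alpha\Gamma(1+\beta)}{\Gamma(1-\beta)}\asymp\eps .
$$
The facts in this section are standard; see \cite{La,BGR,BZ,CS,FR} and \cite[Section~2]{BKK}.

\medskip\noindent\emph{Subordination.} The operator $L$ generates the process $X_t=Y_{S_t}$, where $Y$ is the Brownian motion with generator $\Delta$ and $S$ is an independent $\beta$-stable subordinator. Its L\'evy density is $n(t)=\beta t^{-1-\beta}/\Gamma(1-\beta)$. If $u\in\cL$ is $C^2$ near $z$, then
\begin{equation}\label{eq:sub}
Lu(z)=\int_0^\infty (e^{t\Delta}u(z)-u(z))\,n(t)\,dt .
\end{equation}
Direct integration gives, for $h>0$ and $0\le f\in\cL$,
\begin{gather}
\int_0^{h^2}\frac t{h^2}\,n(t)\,dt\le Ch^{-\alpha},\qquad \int_0^\infty\min\Big(1,\frac{t^2}{h^4}\Big)n(t)\,dt\le C\eps h^{-\alpha},\label{eq:n}\\
\int_0^\infty e^{-h^2/(4t)}e^{t\Delta}f(z)\,n(t)\,dt=\gamma h^{-\alpha}\wh f(z,h)\le\int\nu(z,v)f(v)\,dv .\label{eq:ext}
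\end{gather}
The extension is smooth and solves $\Delta_z\wh f+\partial_h^2\wh f+(1-\alpha)h^{-1}\partial_h\wh f=0$.

\medskip\noindent\emph{Green functions.} Let $\tau_D=\inf\{t\ge0:X_t\notin D\}$ and $s_D(x)=\ex_x\tau_D=\int G_D(x,z)dz$. For $U\subset D$,
\begin{equation}\label{eq:markov}
G_D(x,y)=G_U(x,y)+\ex_xG_D(X_{\tau_U},y).
\end{equation}
By the Ikeda--Watanabe formula, $X_{\tau_U}$ has density $P_U(x,\cdot)$ outside $\overline U$, and also outside any open ball containing $U$.

We call an open set \emph{regular} if it has an exterior cone at each boundary point. Let $D$ be bounded and regular, and let $y\in D$. Then $G_D(\cdot,y):\Rd\to[0,\infty]$ is continuous, is positive exactly on $D$, and is smooth and annihilated by $L$ in $D\setminus\{y\}$. For $\phi\in C_c^\infty(\Rd)$ the potential $G_D\phi$ is continuous, vanishes off $D$, and is smooth with $LG_D\phi=-\phi$ in $D$. Every open $D$ is an increasing union of bounded regular sets $D_k$ with $\overline{D_k}\subset D$, and then $G_{D_k}\uparrow G_D$ and $P_{D_k}\uparrow P_D$.

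For a sphere $\Sigma=\partial B(o,r)$ put
$$
w_\Sigma(x,y)=\frac{\big|r^2-|x-o|^2\big|\,\big|r^2-|y-o|^2\big|}{r^2|x-y|^2},\qquad w_\Sigma(x,\infty)=\frac{\big|r^2-|x-o|^2\big|}{r^2}.
$$
For a hyperplane put $w_\Sigma(x,y)=4\operatorname{dist}(x,\Sigma)\operatorname{dist}(y,\Sigma)/|x-y|^2$. This quantity is M\"obius invariant. With $\Sigma=\partial B_r$, the formulas of M.~Riesz read
\begin{align}
P_{B_r}(x,y)&=\frac{\Gamma(d/2)}{\pi^{d/2}\Gamma(\beta)\Gamma(1-\beta)}\left(\frac{r^2-|x|^2}{|y|^2-r^2}\right)^\beta|x-y|^{-d},\label{eq:Pball}\\
G_{B_r}(x,y)&=\frac{\Gamma(d/2)}{2^\alpha\pi^{d/2}\Gamma(\beta)^2}\,|x-y|^{-2m}\int_0^{w_\Sigma(x,y)}\frac{t^{\beta-1}\,dt}{(1+t)^{d/2}},\label{eq:Gball}\\
s_{B_r}(x)&=\frac{\Gamma(d/2)}{2^\alpha\Gamma(1+\beta)\Gamma(p)}\,(r^2-|x|^2)^\beta .\label{eq:sball}
\end{align}
For $d\ge3$, the right-hand side of \eqref{eq:Pball} with $|y|<r<|x|$ is the Poisson kernel of the exterior of the ball.

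\medskip\noindent\emph{Inversion.} Let $Z^*=Z/|Z|^2$ for $Z$ in $\Rd$ or in $\mathbf H$. This is an isometry for the hyperbolic distance, which is given by
\begin{equation}\label{eq:hyp}
2\cosh\dH(Z,Z')=2+|Z-Z'|^2/(hh'),\qquad Z=(z,h),\ Z'=(z',h').
\end{equation}
The Kelvin transform $f^*(z)=|z|^{-2m}f(z^*)$ preserves $\cL$, and
\begin{equation}\label{eq:kelvin}
Lf^*(z)=|z|^{-2p}(Lf)(z^*),\qquad \wh{f^*}(Z)=|Z|^{-2m}\wh f(Z^*).
\end{equation}

Let $d\ge3$ and $g_D=G_D/G_\Rd$, where $G_\Rd(x,y)=\cA_{d,\alpha}|x-y|^{-2m}$. The function $g_D$ is M\"obius invariant. Since points are polar, it is defined for open subsets of $\Rd\cup\{\infty\}$. If $\infty\in D$, then $g_D(x,\infty)=\pr_x(\tau_D=\infty)$. Hence $1-g_{U\cap V}\le(1-g_U)+(1-g_V)$. Clearly
\begin{equation}\label{eq:Rg}
\cR_D=\Big(\frac ba\Big)^{d-\alpha}\frac{g_D(x_1,y_1)g_D(x_2,y_2)}{g_D(x_1,y_2)g_D(x_2,y_1)} .
\end{equation}
If $U$ is either side of a sphere $\Sigma$, $x,y\in U$ and $w=w_\Sigma(x,y)$, then \eqref{eq:Gball} gives
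\begin{equation}\label{eq:I}
g_U(x,y)=I(w):=\frac{\Gamma(d/2)}{\Gamma(\beta)\Gamma(m)}\int_0^w\frac{t^{\beta-1}dt}{(1+t)^{d/2}},\qquad 1-I(w)\le(1+w)^{-m}.
\end{equation}
For the inequality, substitute $1+t=(1+w)(1+s)$ in the integral over $(w,\infty)$ and use $t\ge(1+w)s$.

\section{Gradient estimate}\label{sec:grad}

\begin{lemma}\label{lem:mono}
Let $f$ be a subsolution in $B(z,R)$. Then $(R^2+h^2)^{d/2}\wh f(z,h)$ is nondecreasing in $h>0$. If $dh^2\le R^2$, then $h^2|\Delta_z\wh f(z,h)|\le C\wh f(z,h)$.
\end{lemma}

\proof Let $z=0$ and $M(r)=\int_{B_r^c}P_{B_r}(0,v)f(v)dv$. For $r<R$, the function $f$ is majorized in $B_r$ by its Poisson integral. Indeed, at a positive maximum of the difference we would have $f>0$, and $L$ of the difference would be both negative and nonnegative. It follows that $M$ is nondecreasing on $(0,R)$.

Let $\pi_h$ be the probability measure on $(0,\infty)$ with distribution function $(r^2/(r^2+h^2))^{d/2}$. Its density is $k(h,r)=dh^2r^{d-1}(r^2+h^2)^{-d/2-1}$. With $t=r^2/(r^2+h^2)$ and $t_0=|v|^2/(|v|^2+h^2)$ we get
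\begin{align*}
\int_0^{|v|}\Big(\frac{r^2}{|v|^2-r^2}\Big)^\beta\pi_h(dr)&=\frac d2\,(1-t_0)^\beta\int_0^{t_0}\frac{t^{p-1}dt}{(t_0-t)^\beta}\\
&=\frac{\Gamma(p)\Gamma(1-\beta)}{\Gamma(d/2)}\,\frac{h^\alpha|v|^d}{(|v|^2+h^2)^p}.
\end{align*}
By \eqref{eq:Pball} and Tonelli's theorem,
\begin{equation}\label{eq:mix}
\wh f(0,h)=\int_0^\infty M(r)\,\pi_h(dr).
\end{equation}
For $r<R$, the measure $(R^2+h^2)^{d/2}\pi_h$ gives the interval $(r,R)$ the mass $R^d-r^d\big(\frac{R^2+h^2}{r^2+h^2}\big)^{d/2}$. For $r\ge R$ its density is $dr^{d-1}\frac{h^2}{r^2+h^2}\big(\frac{R^2+h^2}{r^2+h^2}\big)^{d/2}$. Both expressions are nondecreasing in $h$. As $M\ge0$ and $M$ is nondecreasing on $(0,R)$, the first claim follows.

Put $u(r)=(d+2)h^2/(r^2+h^2)$. Then $h\partial_hk=(2-u)k$ and $|h\partial_hu|\le2u$. By \eqref{eq:mix} and the equation for $\wh f$,
$$
h^2|\Delta_z\wh f(0,h)|\le C\int(1+u^2)M\,d\pi_h .
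$$
Let $dh^2\le R^2$. Then $u\le3$ on $[R,\infty)$ and $\pi_h((0,R))\ge e^{-1/2}$. Also $\int u^2d\pi_h=8(d+2)/(d+4)\le8$. On $(0,R)$ the functions $u^2$ and $M$ are oppositely monotone, so Chebyshev's integral inequality gives $\int_0^Ru^2M\,d\pi_h\le8e^{1/2}\int_0^RM\,d\pi_h$. This proves the second claim.\qed

\proofof{Theorem~\ref{th:grad}} Let $N=h^{-\beta}\wh f$. By \eqref{eq:kelvin},
\begin{equation}\label{eq:Nstar}
N(Z^*)=h^{-\beta}|Z|^d\,\wh{f^*}(Z),\qquad Z=(z,h).
\end{equation}
Take a geodesic of $\mathbf H$ with two finite endpoints, and choose one of them. After a translation the chosen endpoint is $0$; call the other $z^*$. The geodesic is $h\mapsto(z,h)^*$, and $\log h$ is its arc length parameter. By \eqref{eq:kelvin}, $f^*$ is a subsolution in $B(z,|z|)$. Lemma~\ref{lem:mono} and \eqref{eq:Nstar} show that $\log N((z,h)^*)+\beta\log h$ is nondecreasing in $h$. So the derivative of $\log N$ towards the chosen endpoint is at least $-\beta$. This holds for both endpoints, hence the derivative has modulus at most $\beta$. All non-vertical directions arise in this way, and the vertical one follows by continuity.\qed

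We record two consequences for $f\in\cS$. Since $\partial_h\wh f\ge0$, and by \eqref{eq:hyp},
\begin{equation}\label{eq:harn}
f(z)\le\wh f(z,h)\le(1+|z-z'|/h)^\alpha\,\wh f(z',h).
\end{equation}
By \eqref{eq:Nstar},
\begin{equation}\label{eq:lipstar}
\log\big(h^{-\beta}|Z|^d\,\wh{f^*}(Z)\big)\ \text{ is $\beta$-Lipschitz in the hyperbolic metric.}
\end{equation}

\section{The four-point inequality}\label{sec:four}

The next lemma compares two harmonic functions through the positive and negative parts of their difference. One scale would give the factor $1/\eps$. Using many scales at once gives the logarithm in $\Phi_\alpha$.

\begin{lemma}\label{lem:key}
Let $D$ be regular. Let $f_1,f_2\in\cL$ be nonnegative, continuous on $\Rd\setminus\{0\}$, zero off $D$, and smooth with $Lf_i=0$ in $D\setminus\{0\}$. Let $f_+,f_-$ be the positive and negative parts of $f_1-f_2$, and assume that $f_+\in\cS$ and $f_-^*\in\cS$. Let $x\in D\setminus\{0\}$, $h_k=2^{-k}|x|/(4d)$ and $\Theta\ge1$. If
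$$
\wh{f_+}(x,h_k)\le\Theta\,\wh{f_-}(x,h_k)
$$
for all $k$ in a finite nonempty set $J\subset\{0,1,\dots\}$, then
$$
f_1(x)\le C\,\Theta\Big(1+\frac1{\eps|J|}\Big)f_2(x).
$$
\end{lemma}

\proof By scaling we may let $|x|=1$. Put $U=D\cap B(x,1/2)$.

\emph{Step 1: cut-off functions.} Let
$$
V_j(z)=\frac{|z-x|^2}{dh_j^2}+\sum_\pm\bigg(\log\frac{\wh{f_\pm}(z,h_j)}{\wh{f_\pm}(x,h_j)}\bigg)^2,\qquad W_k=\sum_{j=0}^k2^{k-j}V_j .
$$
These functions are smooth and vanish at $x$. Since $W_{k+1}\ge2W_k$,
\begin{equation}\label{eq:sumW}
\sum_kW_k\ind_{\{W_k\le2\}}\le4 .
\end{equation}
Suppose that $W_k(z)\le1$ and $j\le k$. Then $|z-x|\le1/4$, so both $f_\pm$ are subsolutions in $B(z,1/4)$. Also $dh_j^2\le1/16$ and $dh_j/|z|\le1$. By Theorem~\ref{th:grad}, \eqref{eq:lipstar} and Lemma~\ref{lem:mono},
$$
h_j|\nabla_z\log\wh{f_\pm}(z,h_j)|\le2,\qquad h_j^2|\Delta_z\log\wh{f_\pm}(z,h_j)|\le C .
$$
Hence $h_j|\nabla V_j|\le C\sqrt{V_j}$ and $h_j^2|\Delta V_j|\le C$ at $z$. Using $h_k=2^{j-k}h_j$ and $V_j\le2^{j-k}W_k$, we obtain on $\{W_k\le1\}$
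\begin{equation}\label{eq:W}
h_k|\nabla W_k|\le C\sum_{j\le k}\sqrt{V_j}\le C\sqrt{W_k},\qquad h_k^2|\Delta W_k|\le C\sum_{j\le k}2^{j-k}\le C .
\end{equation}

\emph{Step 2: a barrier.} Fix $k$ and write $h=h_k$, $F=\wh{f_+}(\cdot,h)$. On all of $\Rd$ we have $h|\nabla F|\le F$ and $h^2|\Delta F|\le CF$. By \eqref{eq:harn}, $F\ge f_+$ and $F$ grows at most polynomially. Fix a smooth nondecreasing $\theta$ with $\theta(t)=t$ on $[0,1/2]$ and $\theta=1$ on $[1,\infty)$, and let $\zeta=\theta(W_k)$. Then $\zeta\le2W_k$, and \eqref{eq:W} gives $h^2|\nabla\zeta|^2\le C\zeta$ and $h^2|\Delta\zeta|\le C$ on $\Rd$. Therefore
$$
h^2|\Delta(F\zeta)|\le CF,\qquad h^2|\Delta(F\zeta^2)|\le CF\zeta .
$$
We apply the identity $e^{t\Delta}v-v=\int_0^te^{s\Delta}\Delta v\,ds$ to $F$, $F\zeta$ and $F\zeta^2$ in turn. For $t\le h^2$ it gives $e^{t\Delta}F\le CF$, then $e^{t\Delta}(F\zeta)\le F\zeta+Cth^{-2}F$, and finally
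\begin{equation}\label{eq:barrier}
e^{t\Delta}(F\zeta^2)-F\zeta^2\le CF\,(th^{-2}\zeta+t^2h^{-4}).
\end{equation}

Fix a smooth $\chi$ on $[0,\infty)$ with $\ind_{[0,1]}\le\chi\le\ind_{[0,2]}$, and let
$$
\phi_k=h^{-\alpha}F\,(W_k+\eps)\,\chi(W_k)\in C_c^\infty(\Rd).
$$
We claim that $u:=f_+-C_1G_U\phi_k\le F\zeta^2$ for a large absolute constant $C_1$. The set $\{f_+>F\zeta^2\}$ lies in $U\cap\{W_k<1\}$. If the claim fails, then $u-F\zeta^2$ attains a positive global maximum at a point $z$ of this set. For $t\le h^2$ we bound $e^{t\Delta}u(z)-u(z)$ by the left-hand side of \eqref{eq:barrier} at $z$. For $t>h^2$ we bound it by $e^{t\Delta}f_+(z)$, which is possible because $u(z)>0$. Since $Lf_+(z)\ge0$, formulas \eqref{eq:sub}--\eqref{eq:ext} yield
$$
C_1\phi_k(z)\le Lu(z)\le Ch^{-\alpha}F(z)(\zeta(z)+\eps)+e^{1/4}\gamma h^{-\alpha}F(z)\le C\phi_k(z).
$$
This is impossible for large $C_1$, and the claim follows. As $\zeta(x)=0$,
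\begin{equation}\label{eq:up}
f_+(x)\le C_1G_U\phi_k(x).
\end{equation}

\emph{Step 3: a lower bound for $\min(f_1,f_2)$.} Let $N(z)=\min_\pm\int\nu(z,v)f_\pm(v)dv$. If $k\in J$ and $W_k(z)\le2$, then $\wh{f_+}(z,h_k)\le C\Theta\min_\pm\wh{f_\pm}(z,h_k)$. So \eqref{eq:ext} gives $h_k^{-\alpha}\wh{f_+}(z,h_k)\le C\Theta\eps^{-1}N(z)$. By \eqref{eq:sumW}, for an absolute constant $C_2$,
$$
\phi:=\frac{\sum_{k\in J}\phi_k}{C_2\Theta(\eps^{-1}+|J|)}\le N .
$$
We claim that $G_U\phi\le\min(f_1,f_2)$. Otherwise the difference attains a positive global maximum at some $z\in U$. Suppose that $f_1(z)\le f_2(z)$. Since $\min(f_1,f_2)=f_1-f_+$ and $f_+(z)=0$, the function $\psi=f_1-G_U\phi$ satisfies $\psi(v)-\psi(z)\ge f_+(v)$, with strict inequality for $v\notin U$. Hence $\phi(z)=L\psi(z)>N(z)$, a contradiction. If $f_2(z)\le f_1(z)$ we use $f_2$ and $f_-$ instead.

Summing \eqref{eq:up} over $J$, we get $|J|f_+(x)\le C\Theta(\eps^{-1}+|J|)f_2(x)$. It remains to use $f_1\le f_2+f_+$.\qed

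\proofof{Theorem~\ref{th:four}(i)} We may assume that $D$ is bounded and regular and that $\cR_D>1$. Let $r(z)=G_D(z,y_1)/G_D(z,y_2)$ and $t=\sqrt{r(x_1)r(x_2)}$. We have $r(y_2)\le r\le r(y_1)$ on $D$. For $\alpha\le d$ this reads $0\le r\le\infty$. For $\alpha>d=1$ it follows from the strong Markov property, because $G_D(z,y)/G_D(y,y)$ is the probability of hitting $y$ before $\tau_D$. Since $r(x_2)<t<r(x_1)$, the function $G_D(\cdot,y_1)-tG_D(\cdot,y_2)$ is positive near $y_1$ and negative near $y_2$.

Apply the Kelvin transform centered at $y_1$ and then a translation, so that $y_1=\infty$ and $y_2=0$. We keep the names of the points and of the set. Now
$$
b/a=|x_1|/|x_2|,\qquad \xi=d\,|x_1-x_2|/\sqrt{|x_1||x_2|}.
$$
Let $f_1,f_2$ be the transforms of $G_D(\cdot,y_1)$ and $tG_D(\cdot,y_2)$. The function $f_+$ is continuous and nonzero, it vanishes near $0$, and $Lf_+=Lf_-\ge0$ on $\{f_+>0\}$. So $f_+\in\cS$, and likewise $f_-^*\in\cS$. Thus both pairs $(f_1,f_2)$ and $(f_2^*,f_1^*)$ are as in Lemma~\ref{lem:key}. Moreover
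$$
f_1(x_1)/f_2(x_1)=f_2^*(x_2^*)/f_1^*(x_2^*)=\sqrt{\cR_D}.
$$

Let $n_0=\lceil\log_2(2+1/\xi)\rceil$. For $0\le k<n_0$ put $\delta=2^{-k}/(4d)$ and
$$
Z_1=(x_1,\delta|x_1|),\qquad Z_2=(x_2^*,\delta|x_2^*|)^*=(x_2,\delta|x_2|)/(1+\delta^2).
$$
We use \eqref{eq:hyp} twice, with the intermediate point $(x_2,\delta|x_2|)$. Since $2^k\xi\le1+2\xi$,
$$
e^{\dH(Z_1,Z_2)}\le3\,(2+32\cdot4^k\xi^2)\le C(1+\xi)^2 .
$$
Let $Q=\wh{f_+}/\wh{f_-}$. By Theorem~\ref{th:grad} and \eqref{eq:lipstar}, $\log(|Z|^{-d}Q(Z))$ is $\alpha$-Lipschitz. Since $(1+\delta^2)^d\le C$,
$$
Q(Z_1)/Q(Z_2)\le\Theta^2:=C\max(1,b/a)^d(1+\xi)^{2\alpha},
$$
where we take $C\ge1$. So for each $k$ we have $Q(Z_1)\le\Theta$ or $1/Q(Z_2)\le\Theta$. One of these alternatives holds for at least $n_0/2$ values of $k$. In the first case we apply Lemma~\ref{lem:key} to $(f_1,f_2)$ at $x_1$. In the second case, by \eqref{eq:kelvin}, it applies to $(f_2^*,f_1^*)$ at $x_2^*$. Either way $\sqrt{\cR_D}\le C\Theta(1+1/(\eps n_0))$, which is \eqref{eq:four}.

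For the Poisson kernel, by monotone convergence we may assume that $D$ is bounded and $y_1,y_2\notin\overline D$. Let $D^r=D\cup B(y_1,r)\cup B(y_2,r)$ and $r\to0$. By \eqref{eq:markov},
$$
\|G_{D^r}(x_i,\cdot)-G_D(x_i,\cdot)\|_{L^1}=\int_{D^r\setminus D}P_D(x_i,z)s_{D^r}(z)\,dz\to0 .
$$
Also $P_{B(y_j,r)}(y_j,z)=(1+o(1))s_{B_r}(0)\nu(y_j,z)$ uniformly for $z\in D^r\setminus B(y_j,r)$. So \eqref{eq:markov} with $U=B(y_j,r)$ gives $G_{D^r}(y_j,x_i)/s_{B_r}(0)\to P_D(x_i,y_j)$, and we can pass to the limit in \eqref{eq:four}.\qed

\section{Optimality}\label{sec:opt}

Let $a\le b$ and $\lambda=d\ell/a=\xi\sqrt{b/a}$. A M\"obius map brings the quadruple to the \emph{normal position}
$$
x_1=0,\quad y_2=\infty,\quad |y_1|=a,\quad |x_2|=\ell,\quad |x_2-y_1|=b .
$$
In particular $b-a\le\ell\le a+b$. We first separate $x_1,y_1$ from $x_2,y_2$ by spheres.

\begin{lemma}\label{lem:geo}
In the normal position, for every $R\ge4a$ there is a point $o$ with $|o|=R$ such that $R'=\max(R,|o-y_1|)$ satisfies $|o-x_2|\ge R'+\ell/4$. Moreover, if $0<\delta\le1/8$ and $\Sigma=\partial B(o,R'+\delta\ell)$, then $w_\Sigma(x_1,y_1)\ge\delta^2\ell/(2a)$.
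\end{lemma}

\proof For $o=-R\e$ with $|\e|=1$ we have $|o-x_2|\ge R+\e\cdot x_2$ and $|o-y_1|\le R+\e\cdot y_1+a/8$. The condition $a\le b$ means that $x_2\cdot y_1\le\ell^2/2$. If $a\le2\ell$, take $\e=x_2/\ell$; then $R'\le R+3\ell/4$. If $a>2\ell$, the cosine of the angle between $x_2$ and $y_1$ is less than $1/4$, and we take $\e$ in the direction of $x_2/\ell-y_1/a$. Then $\e\cdot x_2\ge\ell/2$ and $\e\cdot y_1\le-a/2$, so that $|o-y_1|\le R-a/4$ and $R'=R$. In both cases the first claim holds, $\operatorname{dist}(x_1,\Sigma)\ge\delta\ell$ and $\operatorname{dist}(y_1,\Sigma)\ge\delta a/2$. The product of these distances is at most $a^2w_\Sigma(x_1,y_1)$.\qed

We also need the Green function of the complement of a hyperplane.

\begin{lemma}\label{lem:plane}
Let $\alpha>1$, let $\Sigma$ be a hyperplane and $D=\Rd\setminus\Sigma$. Up to a factor depending only on $d$ and $\alpha$,
$$
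|x-y|^{2m}G_D(x,y)=\int_0^\infty v^{m-1}e^{-v}\,k_\pm(w_\Sigma(x,y)\,v)\,dv .
$$
The sign is $+$ if $x,y$ lie on the same side of $\Sigma$ and $-$ otherwise. Here $k_+(u)=1-e^{-u}j(u)$, $k_-(u)=1-j(u)$, and
$$
j(u)=\frac1{\Gamma(1-\eps)}\int_0^\infty e^{-t}t^{-\eps}(1+u/t)^{-\eps/2}dt .
$$
\end{lemma}

\proof Let $\Sigma$ be the zero set of the first coordinate, $\mu=(\alpha-1)/2$, and $\mathcal K(z)=2^{1-\mu}z^\mu K_\mu(z)/\Gamma(\mu)$, where $K_\mu$ is the modified Bessel function. Let $\vartheta(t,s)=\Gamma(\beta)^{-1}t^{\beta-1}(4\pi t)^{-1/2}e^{-s^2/(4t)}$. The first coordinate $X^{(1)}$, killed by the functional $e^{-\sigma S_t}$ with $\sigma>0$, has the potential density
$$
u_\sigma(s)=\int_0^\infty e^{-\sigma t}\vartheta(t,s)\,dt=\frac{\Gamma(\mu)\sigma^{-\mu}}{2\sqrt\pi\,\Gamma(\beta)}\,\mathcal K(\sqrt\sigma|s|),
$$
see \cite[10.32.10]{DLMF}. This density is bounded and continuous. Therefore additional killing at $0$ subtracts $u_\sigma(s)u_\sigma(s')/u_\sigma(0)$ from $u_\sigma(s-s')$, see \cite[Chapter~II]{Be}. Macdonald's formula \cite[10.32.18]{DLMF},
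$$
K_\mu(z)K_\mu(z')=\frac12\int_0^\infty\exp\Big(-\frac r2-\frac{z^2+z'^2}{2r}\Big)K_\mu\Big(\frac{zz'}r\Big)\frac{dr}r ,
$$
with $r=2\sigma t$, shows that the difference is the Laplace transform in $t$ of
$$
\vartheta(t,s-s')\Big[1-e^{-ss'/(2t)}\,\mathcal K\Big(\frac{|ss'|}{2t}\Big)\Big].
$$
So this is the occupation density of $(S,X^{(1)})$ before $\tau_D$. By \cite[10.32.8]{DLMF}, $e^z\mathcal K(z)=j(2z)$, and the bracket equals $k_\pm(|ss'|/t)$. Given $S$, the other coordinates are Gaussian and independent of $X^{(1)}$. We multiply by their density, integrate in $t$, and substitute $v=|x-y|^2/(4t)$.\qed

\proofof{Theorem~\ref{th:four}(ii)} Let $\lambda_0\ge2$ be a large absolute constant. If $\lambda\ge\lambda_0$, then $\xi^2\ge\lambda^2/(1+\lambda)\ge1$ and $\Phi_\alpha(\xi)\asymp\xi^\alpha/\eps$. In this range it suffices to find $D$ with
\begin{equation}\label{eq:goal}
\cR_D\ge c\,\eps^{-2}(b/a)^{d-\alpha}\lambda^{2\alpha}.
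\end{equation}

\emph{Case 1: $\lambda\ge\lambda_0$ and $d\ge3$.} Fix $\delta\le1/16$ with $(1+1/(16\delta))^{-1/6}\le1/6$, and let $\lambda_0\ge\delta^{-3}$. In the normal position apply Lemma~\ref{lem:geo} with $R=\delta d\ell\ge4a$. Put
$$
U_1=B(o,R'+\delta\ell),\quad U_2=\{|z-o|>R'+2\delta\ell\}\cup\{\infty\},\quad U_3=B\big(y_1,a+a/(\delta d)\big).
$$
Each of $w_{\partial U_1}(x_1,y_1)$, $w_{\partial U_2}(x_2,y_2)$, $w_{\partial U_3}(x_1,y_1)$ is at least $1/(16\delta d)$. For the second one we use that $\partial U_2$ has radius at most $4R$ and is at distance at least $\ell/8$ from $x_2$. Since $m\ge d/6$, \eqref{eq:I} and Bernoulli's inequality show that the corresponding values of $1-g_{U_i}$ are at most $1/6$.

Exchanging the indices $1$ and $2$ of the points does not change $a,b,\ell$. The same construction then gives sets $U_1',U_3'\ni x_2,y_2$ and $U_2'\ni x_1,y_1$, which we carry back to the present position. Let
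$$
D_1=U_1\cap U_3\cap U_2',\qquad D_2=U_1'\cap U_3'\cap U_2,\qquad D=D_1\cup D_2 .
$$
Then $g_D(x_i,y_i)\ge1/2$ for $i=1,2$. To stay in $D$ forever, the process started at $x_1$ must jump from $D_1$ to $U_2$. Hence
$$
g_D(x_1,y_2)\le s_{U_3}(x_1)\,\sup_{z\in U_1}\int_0^\infty\pr_0(z+Y_t\in U_2)\,n(t)\,dt .
$$
By \eqref{eq:sball}, $s_{U_3}(x_1)\le C(a/d)^\alpha$. Let $r\ge R$ be the radius of $U_1$. If $z\in U_1$ and $z+Y_t\in U_2$, then $2(z-o)\cdot Y_t+|Y_t|^2>2r\delta\ell$. So $(z-o)\cdot Y_t>r\delta\ell/2$ or $|Y_t|^2>\delta^2d\ell^2$. By Markov's inequality for fourth moments, this has probability at most $Ct^2/\ell^4$. Now \eqref{eq:n} gives $g_D(x_1,y_2)\le C\eps\lambda^{-\alpha}$. The same bound holds for $g_D(x_2,y_1)$. After an inversion that makes all four points finite, \eqref{eq:Rg} yields \eqref{eq:goal}.

\emph{Case 2: $\lambda\ge\lambda_0$ and $d\le2$.} Here $\eta=\sqrt{a/\ell}$ is small and $b\asymp\ell$. Rescale the normal position so that $|y_1|=\eta$ and $|x_2|=1/\eta$, and invert in a unit sphere centered at a unit vector. Then $|x_1-y_2|=1$ and $\eta/2\le|x_i-y_i|\le2\eta$. Let $D_i=B(x_i,4\eta)$ and $D=D_1\cup D_2$. By \eqref{eq:Gball}, $G_D(x_i,y_i)\ge c\alpha\eta^{\alpha-d}$. On $D_1\times D_2$ we have $\nu\le C\alpha\eps$. By \eqref{eq:markov}, $\sup s_D\le C\eta^\alpha+C\eta^{\alpha+d}\sup s_D$, so $s_D\le C\eta^\alpha$ if $\lambda_0$ is large. For $i\ne j$, \eqref{eq:markov} then gives
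$$
G_D(x_i,y_j)\le C\alpha\eps\,s_{D_i}(x_i)\,s_D(y_j)\le C\alpha\eps\eta^{2\alpha}.
$$
Thus $\cR_D\ge c\eps^{-2}(\ell/a)^{d+\alpha}$, which is \eqref{eq:goal}.

\emph{Case 3: $\lambda<\lambda_0$.} Put $\omega=\eps\log(2+1/\lambda)$. We have $(b/a)^d\le e^{\lambda_0}$ and $\Phi_\alpha(\xi)\le\Phi_\alpha(\lambda)\le C(1+1/\omega)$. If $\omega\ge1/5$, a large ball will do, because $\cR_{B_r}\to(b/a)^{\max(d-\alpha,0)}\ge1$ as $r\to\infty$, by \eqref{eq:Gball}. So let $\omega<1/5$. Then $\eps<1/3$ and $\lambda^{-\eps}\le C$, and we need $\cR_D\ge c\,\omega^{-2}$.

Apply Lemma~\ref{lem:geo} with $R=4a$, and let $\Sigma=\partial B(o,r)$, $r=R'+\ell/8$. We have $\ell\le\lambda_0a$ and $R\le r\le|o-x_2|-\ell/8\le R+\ell$. It follows that
$$
w_\Sigma(x_i,y_i)\ge c\,\frac\lambda d,\qquad w_\Sigma(x_i,y_j)\le\frac{(R+\ell)^2-R^2}{a^2}\le C\,\frac\lambda d\quad(i\ne j).
$$
Map $\Sigma$ onto a hyperplane and let $D$ be its complement. In Lemma~\ref{lem:plane} we have $k_+(u)\ge1-e^{-u}$. The function $k_-$ is increasing, and splitting the integral at $t=u$ gives
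$$
k_-(u)\le C\eps\int_0^\infty e^{-t}t^{-\eps}\log(1+u/t)\,dt\le C\eps\,u^{1-\eps}\log(2+1/u).
$$
Hence, with $V=v/d$ and $i\ne j$,
$$
k_+(w_\Sigma(x_i,y_i)v)\ge c\lambda V\min(1,1/V),\qquad k_-(w_\Sigma(x_i,y_j)v)\le C\omega\lambda V(1+V^{-2/5}).
$$
Let $v$ have the gamma distribution with shape $m+1=(d+\eps)/2\ge1/2$. Then $\ex V\le1$, so $\ex\min(1,1/V)\ge c$, and $\ex V^{-2/5}\le C$. Lemma~\ref{lem:plane} now gives $\cR_D\ge c\,(b/a)^{d-\alpha}\omega^{-2}\ge c\,\omega^{-2}$.\qed

We return to concentric balls. For a unit vector $\e$ we call $(x_1,x_2,y_1,y_2)=(\rho\e,-\rho\e,\e,-\e)$ the \emph{extremal quadruple}.

\begin{lemma}\label{lem:balls}
If $|x_i|\le\rho$ and $|y_j|\ge1$, then
$$
\frac ba\le\Lambda:=\Big(\frac{1+\rho}{1-\rho}\Big)^2,\qquad \xi\le\xi_\rho:=\frac{4d\rho}{1-\rho^2},
$$
with equalities for the extremal quadruple. For each M\"obius image of the extremal quadruple and each Greenian $D$ containing it, $\cR_D\le\CC(\rho)$.
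\end{lemma}

\proof The bound for $b/a$ follows from the triangle inequality. The number $|x_1-x_2|/(|x_1-y_j||x_2-y_j|)$ is at most the diameter of the image of $B_\rho$ under $z\mapsto(z-y_j)^*$. This diameter is $2\rho/(|y_j|^2-\rho^2)\le2\rho|y_j|^{-2}/(1-\rho^2)$. Multiplying over $j$ and using $|y_1-y_2|\le2|y_1||y_2|$ we get the bound for $\xi$. The equalities are immediate.

For the last claim we may take $D$ bounded and regular. By continuity of $G_D$ we may move the points slightly, so that a M\"obius map sends $x_1,x_2$ into $B_\rho$ and $y_1,y_2$ outside $\overline{B_1}$. Let $U$ be the intersection of $B_1$ with the image of $D$. The corresponding Kelvin transforms $f_j$ of $G_D(\cdot,y_j)$ are continuous near $\overline{B_1}$, harmonic in $U$ and zero on $B_1\setminus U$. Thus $f_j=\int_{B_1^c}P_U(\cdot,y)f_j(y)dy$ in $U$, by \cite[Lemma~11]{BKK} and the Ikeda--Watanabe formula. Integrating \eqref{eq:ubhp} for $U$ against $f_1$ and $f_2$ gives the claim.\qed

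\proofof{Theorem~\ref{th:order}} Since $\Phi_\alpha$ is increasing, both bounds follow from Theorem~\ref{th:four} and Lemma~\ref{lem:balls}.\qed

\section{High dimensions}\label{sec:high}

In this section $\alpha$ and $\rho$ are fixed and $d\to\infty$. Let $\kappa=2^\alpha\Gamma(p)/\Gamma(m)$. Then $\kappa\sim d^\alpha$ and $\cA_{d,-\alpha}/\cA_{d,\alpha}=\gamma\kappa$.

Let $D$ be bounded and regular, and let $\eta>0$. For $x\in D$, let $D^{x}$ be the image of $D$ under $z\mapsto(z-x)^*$. The function $f_x=g_{D^x}(\cdot,\infty)$ is a multiple of a Kelvin transform of $G_D(\cdot,x)$, so it belongs to $\cS$. We define
$$
\Psi(x,y)=\wh{f_x}((y-x)^*,\eta).
$$

\begin{lemma}\label{lem:fact}
Fix $M>1$. Uniformly in $D$, in $\eta$, and in $x,y\in D$ with $1/M\le\eta|x-y|\le M$,
$$
(1-o(1))\,\frac{\gamma}{(d\eta^2|x-y|^2)^{\alpha}}\le\frac{g_D(x,y)}{\Psi(x,y)\Psi(y,x)}\le1+o(1).
$$
\end{lemma}

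\proof Let $Tz=|x-y|\,[(z-y)^*-(x-y)^*]$, so that $Tx=0$, $Ty=\infty$ and $|Tz|=|z-x|/|z-y|$. Exchanging $x$ and $y$ replaces $Tz$ by $(Tz)^*$, up to an orthogonal map. Put $\Omega=TD$, $f=g_\Omega(\cdot,\infty)\in\cS$, $h=\eta|x-y|$ and $q(z)=1+h^2|z|^2$. The classical identity $-Lq^{-m}=\kappa h^\alpha q^{-p}$ and Dynkin's formula give, for open $U\ni0$,
$$
H(U):=\kappa h^\alpha\int G_U(0,z)q(z)^{-p}dz=\ex_0[1-q(X_{\tau_U})^{-m}],
$$
where $q(X_\infty)^{-m}=0$. By scaling and \eqref{eq:kelvin},
$$
g_D(x,y)=f(0),\qquad \Psi(y,x)=\wh f(0,h)=H(\Omega^*),\qquad \Psi(x,y)=H(\Omega).
$$
Let $\sigma=\tau_{\Omega\cap B_r}$ and $c_r=1-(1+h^2r^2)^{-m}$. If $|X_\sigma|<r$, then $\sigma=\tau_\Omega$. Otherwise $1-q(X_\sigma)^{-m}\ge c_r$. Therefore
\begin{equation}\label{eq:loc}
c_r\max\big(H(\Omega),\,\pr_0(|X_\sigma|\ge r)\big)\le H(\Omega\cap B_r)\le H(\Omega).
\end{equation}

\emph{Upper bound.} Fix $A,\delta>0$, and let $r=A/\sqrt d$ and $h'=\delta/\sqrt d$. Implied constants may depend on $\alpha,M,A,\delta$. On $B_r$ we have $q^p=O(1)$, so $\ex_0\sigma=O(d^{-\alpha})H(\Omega)$. For $|z|<r\le\delta/2$ and $|v|>\delta$ we have $|z-v|^2+h'^2\le(1+4/d)|z-v|^2$. Since $\wh f$ is nondecreasing in the height, \eqref{eq:harn} gives
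$$
\int_{|v|>\delta}\nu(z,v)f(v)\,dv=O(h'^{-\alpha})\,\wh f(z,h')=O(d^\beta)\,\wh f(0,h).
$$
For $|v|\le\delta$, \eqref{eq:harn} gives $f(v)\le(1+\delta/h)^\alpha\wh f(0,h)$. Now $f(0)=\ex_0[f(X_\sigma);|X_\sigma|\ge r]$. By \eqref{eq:loc} and the Ikeda--Watanabe formula,
$$
f(0)\le\big[c_r^{-1}(1+\delta/h)^\alpha+O(d^{-\beta})\big]H(\Omega)\,\wh f(0,h).
$$
Here $c_r=1-e^{-h^2A^2/2}+o(1)$. Taking $A$ large and $\delta$ small proves the upper bound.

\emph{Lower bound.} Let $u_1=G_{\Omega\cap B_1}(0,\cdot)$ and $u_2=G_{\Omega^*\cap B_1}(0,\cdot)$. We have $f\ge u_2^*/\cA_{d,\alpha}$. The Ikeda--Watanabe formula and the substitution $v\mapsto v^*$ give
\begin{equation}\label{eq:bilin}
f(0)\ge\gamma\kappa\iint\frac{u_1(z)\,u_2(v)\,dz\,dv}{(1-2z\cdot v+|z|^2|v|^2)^{p}} .
\end{equation}
Let $A_i=\int u_iq^{-p}dz$ and $\mu_i(dz)=u_iq^{-p-1}dz$. Since $u_i^*\in\cS$, we may apply \eqref{eq:lipstar} to $\wh{u_i}$. The horizontal and vertical derivatives at $(0,1/h)$ give
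$$
2ph\,\Big|\int z\,\mu_i(dz)\Big|\le\beta A_i,\qquad 2p\,(A_i-\mu_i(\Rd))=2ph^2\int|z|^2\mu_i(dz)\le\alpha A_i .
$$
So $\mu_i(\Rd)\sim A_i$, and after normalization $\mu_i$ has mean $O(1/d)$ and second moment $O(1/d)$. Under the normalized product $\mu_1\otimes\mu_2$, the mean of $1-2z\cdot v+|z|^2|v|^2$ is thus $1+O(d^{-2})$. We replace $u_i\,dz$ by the smaller measures $\mu_i$ in \eqref{eq:bilin} and apply Jensen's inequality. This yields $f(0)\ge(1-o(1))\gamma\kappa A_1A_2$. By \eqref{eq:loc} with $r=1$, $\kappa h^\alpha A_1\sim H(\Omega)$ and $\kappa h^\alpha A_2\sim H(\Omega^*)$. The lower bound follows.\qed

\proofof{Theorem~\ref{th:asymp}} In the notation of Lemma~\ref{lem:balls}, the assertion is that $\CC(\rho)\sim\gamma^{-2}\xi_\rho^{2\alpha}\Lambda^d$.

\emph{Upper bound.} By the last part of the proof of Theorem~\ref{th:four}(i), it suffices to estimate $\cR_D$ for $|x_i|\le\rho$ and $|y_j|\ge1$. If $b/a\le\sqrt\Lambda$, then \eqref{eq:four} gives $\cR_D=O(d^{2\alpha}\Lambda^{d/2})$, which is negligible. Otherwise $a,b,\ell$ are comparable, with constants depending on $\rho$. Scale the normal position to $a=1$ and invert about a point of modulus $2(1+\ell)$. Then all six mutual distances lie in a compact subset of $(0,\infty)$ depending only on $\rho$. In this position we may assume that $D$ is bounded and regular.

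Fix $\eta>0$. By \eqref{eq:harn},
$$
\Psi(x_1,y_1)\le(1+t_1/\eta)^\alpha\,\Psi(x_1,y_2),\qquad t_1=\frac{|y_1-y_2|}{|x_1-y_1||x_1-y_2|}.
$$
In the same way we compare $\Psi(x_2,y_2)$ with $\Psi(x_2,y_1)$, $\Psi(y_1,x_1)$ with $\Psi(y_1,x_2)$, and $\Psi(y_2,x_2)$ with $\Psi(y_2,x_1)$. The four numbers $t_i$ so obtained are bounded away from $0$, and their product is $\ell^2/(ab)^2$. By \eqref{eq:Rg} and Lemma~\ref{lem:fact},
\begin{align*}
\cR_D&\le(1+o(1))\Big(\frac ba\Big)^{d-\alpha}\gamma^{-2}(db)^{2\alpha}\prod_{i=1}^4(\eta+t_i)^\alpha\\
&=(1+o(1))\,\gamma^{-2}\xi^{2\alpha}\Big(\frac ba\Big)^d\prod_{i=1}^4(1+\eta/t_i)^\alpha .
\end{align*}
We apply Lemma~\ref{lem:balls}, let $d\to\infty$, and then let $\eta\to0$.

\emph{Lower bound.} Take the extremal quadruple; for it $b=a+\ell$. Fix $\delta>0$, and let $\theta=1+\delta/d$. For $\{i,j\}=\{1,2\}$ define the M\"obius covariant sets
$$
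U_i=\Big\{z:\frac{|z-y_i|}{|z-y_j|}<\theta\,\frac{|x_i-y_i|}{|x_i-y_j|}\Big\},\qquad V_i=\Big\{z:\frac{|z-x_i|}{|z-x_j|}<\theta\,\frac{|y_i-x_i|}{|y_i-x_j|}\Big\}.
$$
Let $D_i=U_i\cap V_i$ and $D=D_1\cup D_2$. Put $\Pi=\Gamma(\beta)^{-1}\int_0^\delta t^{\beta-1}e^{-t}dt$. By \eqref{eq:I}, $I(w)\to\Pi$ whenever $dw/2\to\delta$. We shall prove that
\begin{equation}\label{eq:two}
g_D(x_1,y_1)\ge\Pi^2-o(1),\qquad g_D(x_1,y_2)\le(1+o(1))\frac{\gamma\,\delta^\alpha}{\Gamma(1+\beta)^2}\Big(\frac a{d\ell}\Big)^\alpha .
\end{equation}
By symmetry the same holds with the indices exchanged. Since $\Pi\sim\delta^\beta/\Gamma(1+\beta)$ as $\delta\to0$, the lower bound then follows from \eqref{eq:Rg} and Lemma~\ref{lem:balls}.

For the first inequality put $x_1=0$ and $y_1=\infty$, with $x_2,y_2$ fixed multiples of $\e$. Then $U_1=\{|z-y_2|>|y_2|/\theta\}$, and $\pr_0(\tau_{U_1}=\infty)=I(\theta^2-1)\to\Pi$. The set $V_1=\{|z|<\theta|z-x_2|\}$ contains $B(0,|x_2|/2)$, and
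$$
w_{\partial V_1}(z,\infty)=(\theta^2-1)\,\frac{\theta^2|z-x_2|^2-|z|^2}{\theta^2|x_2|^2}.
$$
So $\pr_z(\tau_{V_1}=\infty)\to\Pi$ if $|z|\to0$ as $d\to\infty$. Let $t=d^{-3\beta/2}$, so that $S_t$ has the law of $d^{-3/2}S_1$. By Doob's inequality for $Y$, $\sup_{s\le t}|X_s|\to0$ in probability. In probability, $d|X_t|^2$ is of exact order $d^{1/2}$, while $d\,(X_t\cdot y_2)$ is of order $d^{1/4}$. Hence $d(|X_t-y_2|^2-|y_2|^2)\to+\infty$ in probability. By \eqref{eq:I}, the probability of visiting $U_1^c$ after time $t$ tends to $0$. The Markov property at $t$ gives
$$
\pr_0(\tau_{D_1}=\infty)\ge\ex_0\big[\pr_{X_t}(\tau_{V_1}=\infty);\,\tau_{U_1}>t\big]-o(1)\ge\Pi^2-o(1).
$$

For the second inequality we use the normal position $x_1=0$, $y_2=\infty$, $y_1=-a\e$, $x_2=\ell\e$. Then $U_1=B(y_1,\theta a)$ and $U_2=\{|z-y_1|>b/\theta\}$. For large $d$ these sets are at positive distance. By \eqref{eq:I}, the probability of reaching $U_1$ from a point of $U_2$ is at most $(\theta^2a/b)^{2m}$, which is exponentially small. A path that stays in $D$ forever must jump from $D_1$ to $D_2$, and then either stay in $V_2$ or return to $U_1$. Thus
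$$
g_D(0,\infty)\le s_{U_1}(0)\sup_{z\in U_1}\int\nu(z,v)g_{V_2}(v,\infty)\,dv+(\theta^2a/b)^{2m}.
$$
By \eqref{eq:sball}, $s_{U_1}(0)\sim\delta^\beta(a/d)^\alpha/\Gamma(1+\beta)$. The set $V_2=\{|z-x_2|<\theta|z|\}$ is the exterior of a ball $B(o,r)$. For $z\in U_1$ we have $z\cdot\e\le(\theta-1)a$ and $|z|\le(1+\theta)a$, so that
$$
r^2-|z-o|^2=\frac{|z-x_2|^2-\theta^2|z|^2}{\theta^2-1}\ge(1-o(1))\frac{d\ell^2}{2\delta}.
$$
We divide the Poisson kernel $P_{V_2}(x,z)$, given by \eqref{eq:Pball}, by $G_\Rd(x,0)$ and let $x\to\infty$. By Fatou's lemma,
\begin{align*}
\int\nu(z,v)g_{V_2}(v,\infty)\,dv&\le\frac{2^\alpha\Gamma(d/2)}{\Gamma(1-\beta)\Gamma(m)}\,(r^2-|z-o|^2)^{-\beta}\\
&\le(1+o(1))\frac{2^\alpha\delta^\beta}{\Gamma(1-\beta)\,\ell^\alpha}.
\end{align*}
This proves \eqref{eq:two} and the theorem.\qed

\section{Concluding remarks}\label{sec:misc}

By \eqref{eq:Pball}, the unit ball gives the constant $\Lambda^d$ in \eqref{eq:ubhp}. Theorem~\ref{th:order} says that admitting all open sets costs exactly a further factor of order $\Phi_\alpha(\xi_\rho)^2$. Theorem~\ref{th:asymp} shows that in high dimensions a union of two lenses is asymptotically the worst set. Their faces are level sets of $G_\Rd(\cdot,y_1)/G_\Rd(\cdot,y_2)$ and $G_\Rd(\cdot,x_1)/G_\Rd(\cdot,x_2)$. These are likelihood ratios of conditioned processes, and the choice was suggested by Wald's sequential probability ratio test.

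We have not found the exact value of $\CC(\rho)$ in any fixed dimension. Also, because of the absolute factor, Theorem~\ref{th:order} does not describe the rate at which $\CC(\rho)$ tends to $1$ as $\rho\to0$; the convergence itself is \cite[Lemma~8]{BKK}.

\end{document}
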